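\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[round]{natbib}

\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}
\def\CC{\mathrm{CCdim}}
\def\osc{\mathrm{osc}}

\newenvironment{prf}{\par\noindent{\bf Proof.}}{\hfill$\blacksquare$\par\medskip}
\newenvironment{prfof}[1]{\par\noindent{\bf Proof of #1.}}{\hfill$\blacksquare$\par\medskip}

\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\begin{center}
{\Large On the Undecidability of the Convex Calibration Dimension}

\vspace{.1in}
Claude. Autonomous unpublished manuscript
\end{center}

\paragraph{Abstract.}
The convex calibration dimension of a cost matrix is the smallest number of real-valued functions that must be fitted for a convex surrogate loss to yield consistent predictions. With $m$ classes it is at most $m-1$, and a general characterization has been an open problem. We show that no effective characterization exists: for every fixed $m\ge 14$, it is undecidable whether a rational cost matrix admits a calibrated convex loss of dimension $m-2$. Consequently, every computable lower bound, including those based on feasible subspaces and flats, fails to be tight. The proof encodes the problem of extending a continuous map into the two-dimensional sphere. Any calibrated convex loss of dimension $m-2$ produces an extension, and any extension produces such a loss which is also smooth and strongly convex. When the number of classes grows, we further show that it is NP-hard to distinguish $m\times m$ cost matrices of dimension at most $m^{\epsilon}$ from those of dimension at least $m^{1-\epsilon}$.

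\section{Introduction}\label{sec:intro}

Consider predicting from a covariate vector $X$ when the class label $Y$ takes values in $\{1,\ldots,m\}$. A prediction $t$ is chosen from a finite set $\mathcal T$, whose elements may be labels, subsets, rankings or decisions to abstain, and a cost $c_{jt}$ is incurred if $Y=j$. The average cost is difficult to minimize directly. A standard remedy is to fit a function $u(x)$ with values in $\bbR^d$ by minimizing a sample version of
\begin{align}
E\{L(Y,u(X))\}, \label{eq:surrogate-risk}
\end{align}
where $L(j,u)$ is convex in $u$, and then to convert $u(X)$ into a prediction. The loss $L$ is calibrated for the cost matrix $C=(c_{jt})$ if driving (\ref{eq:surrogate-risk}) to its infimum also drives the expected cost to its infimum \citep{zhang2004,bartlett2006,tewari2007}.

The integer $d$ is the number of real-valued functions to be fitted. \cite{ramaswamy2012,ramaswamy2016} defined the convex calibration dimension, $\CC(C)$, as the smallest $d$ for which a calibrated convex loss exists. Estimating all class probabilities gives $\CC(C)\le m-1$. This bound is attained by the zero-one loss, whereas one dimension is enough for ordinal regression with absolute error. Ramaswamy and Agarwal obtained an upper bound from the rank of $C$ and a lower bound from the geometry of its decision regions, and left a general characterization open. The question has since been pursued through property elicitation and polyhedral embeddings \citep{agarwal2015,finocchiaro2020,finocchiaro2021,finocchiaro2024}.

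This article shows that the question has a negative answer, if a characterization is to be a criterion that can be checked from the matrix. The dimension is not computable, even with a fixed number of classes and unlimited running time.

\vspace{.1in}\textbf{Summary of main results.}
For each fixed $m\ge14$, we prove that no algorithm decides whether $\CC(C)\le m-2$ or $\CC(C)=m-1$ for a rational matrix $C$ with $m$ rows (Proposition~\ref{pro:main}). The matrices of dimension $m-1$ cannot even be enumerated, so that no effective hierarchy of lower bounds is complete (Corollary~\ref{cor:lower}).

Two tools underlie the proof. The first is a necessary condition for calibration, valid for arbitrary convex losses: through each probability vector passes a flat on which one prediction is nearly optimal, and the equations of these flats can be chosen continuously (Lemma~\ref{lem:flats}). The second is a smooth interpolation scheme on a lattice, whose derivative agrees exactly with finite differences between nearly closest lattice points (Lemma~\ref{lem:lattice}). It allows a smooth loss to reproduce polyhedral decision boundaries without additional dimensions.

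We also construct cost matrices whose dimension equals a power of the independence number of a graph, up to a small additive term (Proposition~\ref{pro:graph}). It follows that approximating $\CC(C)$ within a factor $m^{1-\epsilon}$ is NP-hard (Corollary~\ref{cor:approx}).

\vspace{.1in}\textbf{Related work.}
The closest work concerns general lower bounds. The feasible subspace bound of \cite{ramaswamy2016} was strengthened by \cite{finocchiaro2021}, for losses whose risks attain their minima. They showed that a calibrated loss of dimension $d$ yields, through each probability vector, a flat of codimension at most $d$ whose intersection with the simplex lies in one decision region. A related argument appears in \cite{agarwal2015}. These conditions examine one probability vector at a time. Lemma~\ref{lem:flats} is a continuous version of them, and continuity is what exposes a topological obstruction.

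Sharp results are available in special cases. \cite{finocchiaro2020} treated dimension one, and characterized the dimension needed by the narrower class of polyhedral losses which embed the cost matrix. More recently, \cite{zhang2026a,zhang2026b} determined the order of the convex calibration dimension for the multi-label $F_1$ and Jaccard losses. \cite{khurana2025} introduced strong indirect elicitation, which we use to verify calibration of our losses. For linear optimization over a polytope, \cite{ye2026} proved NP-hardness of computing a different, linear notion of decision-relevant dimension. We are not aware of an earlier hardness result for the convex calibration dimension.

Our source of undecidability is the theorem of \cite{cadek2014} on extending maps into spheres, which rests on Hilbert's tenth problem. In geometry, \cite{manin2018} proved undecidability of another question about saving dimensions, the immersibility of manifolds in Euclidean space. Known undecidability results for learnability \citep{bendavid2019,caro2021} involve infinite hypothesis classes. Here the input is a finite table of rational numbers.

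\vspace{.1in}\textbf{Notation.}
We write $[m]=\{1,\ldots,m\}$, $\Delta_m$ for the set of probability vectors on $[m]$, and $e_j$ for a standard basis vector whose length is clear from the context. The Euclidean norm is $\|\cdot\|$, and distances are Euclidean unless stated otherwise. The gradient of a function is $\nabla f$, and the Jacobian matrix of a map is $Df$. Smooth means infinitely differentiable. A simplicial complex is identified with its underlying space.

\section{Background}\label{sec:background}

\subsection{Risks, entropies and calibration}

Let $C=(c_{jt}:j\in[m],t\in\mathcal T)$ be a nonnegative matrix. Given class probabilities $\eta\in\Delta_m$, the risk, generalized entropy \citep{grunwald2004} and regret are
\begin{align*}
R_C(\eta,t)=\sum_{j=1}^m\eta_jc_{jt},\quad
H_C(\eta)=\min_{t\in\mathcal T}R_C(\eta,t),\quad
B_C(\eta,t)=R_C(\eta,t)-H_C(\eta).
\end{align*}
A prediction $t$ is optimal at $\eta$ if $B_C(\eta,t)=0$.

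A convex loss of dimension $d$ is a function $L:[m]\times\mathcal A\to[0,\infty)$, where the action space $\mathcal A\subset\bbR^d$ is convex and each $L(j,\cdot)$ is convex. Define $R_L$, $H_L$ and $B_L$ as above, with an infimum over $u\in\mathcal A$ in place of the minimum. The loss is calibrated for $C$ if there is a prediction mapping $\sigma:\mathcal A\to\mathcal T$ such that
\begin{align}
\inf\big\{B_L(\eta,u):u\in\mathcal A,\ B_C(\eta,\sigma(u))>0\big\}>0
\quad\mbox{for every }\eta\in\Delta_m, \label{eq:calibration}
\end{align}
with $\inf\emptyset=\infty$. The smallest dimension of such a loss is $\CC(C)$. The definition does not require $\mathcal A$ to be closed, $L$ to be differentiable, or the infimum defining $H_L$ to be attained.

\subsection{Bounds on the dimension}

For $t$ optimal at $\eta$, let $\nu(\eta,t)$ be the dimension of the smallest face containing $\eta$ of the polytope $\{\eta'\in\Delta_m:B_C(\eta',t)=0\}$. \citet[Lemma 11 and Theorem 16]{ramaswamy2016} showed that
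\begin{align}
\#\{j:\eta_j>0\}-\nu(\eta,t)-1\ \le\ \CC(C)\ \le\ m-1. \label{eq:RA}
\end{align}
To obtain other upper bounds, we use the following criterion. A short proof is included in the Supplement.

\begin{lem}[\citealt{khurana2025}]\label{lem:link}
Suppose that each $L(j,\cdot)$ is differentiable and strongly convex on $\bbR^d$, and let $u(\eta)$ be the minimizer of $R_L(\eta,\cdot)$. If $\eta$ and $\eta'$ have the same set of optimal predictions whenever $u(\eta)=u(\eta')$, then $L$ is calibrated for $C$.
\end{lem}

\subsection{Extension of maps}

An extension problem $(Z,Z_0,f)$ consists of a finite simplicial complex $Z$ of dimension at most 4, a subcomplex $Z_0$, and a simplicial map $f$ from $Z_0$ to a fixed triangulation of the two-dimensional sphere. We say that $f$ extends if it is the restriction of a continuous map from $Z$ to the sphere.

\begin{lem}[\citealt{cadek2014}, Theorem 1.1(a)]\label{lem:cadek}
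No algorithm decides, given an extension problem $(Z,Z_0,f)$, whether $f$ extends.
\end{lem}

Two standard facts will also be used. By the homotopy extension property, whether a map on a subcomplex extends to the whole complex depends only on its homotopy class \citep[Proposition 0.16]{hatcher2002}. Moreover, every vector bundle over a cube is trivial \citep[Section 11]{steenrod1951}.

\section{Undecidability of the dimension}\label{sec:undecidable}

Our main result reduces the extension problem to the question of whether the upper bound in (\ref{eq:RA}) can be improved by one.

\begin{pro}\label{pro:main}
Fix $m\ge14$. There is an algorithm which converts any extension problem $(Z,Z_0,f)$ into a rational cost matrix $C$ with $m$ rows such that the following hold.
\begin{itemize}
\item[(i)] If $f$ extends, then some smooth, strongly convex loss on $\bbR^{m-2}$ is calibrated for $C$.
\item[(ii)] If $f$ does not extend, then $\CC(C)=m-1$.
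\end{itemize}
Hence it is undecidable whether a rational cost matrix with $m$ rows satisfies $\CC(C)\le m-2$.
\end{pro}

Part (i) gives a very regular loss, whereas part (ii) excludes all convex losses. The problem therefore remains undecidable if losses are required to be defined on the whole space, to attain their minima, or to be smooth or strongly convex. The following consequence for lower bounds is proved in the Supplement.

\begin{cor}\label{cor:lower}
Fix $m\ge14$. The set of rational cost matrices with $m$ rows and $\CC(C)=m-1$ is not recursively enumerable. In particular, suppose that an algorithm, given $C$, prints a finite or infinite sequence of valid lower bounds on $\CC(C)$. Then there are infinitely many matrices with $\CC(C)=m-1$ for which it never prints a bound greater than $m-2$.
\end{cor}

The feasible subspace and flat conditions are first-order statements about real numbers, and hence are decidable \citep{tarski1951}. Corollary~\ref{cor:lower} applies to both of them.

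The matrix $C$ is constructed in Section~\ref{sec:construction}. Parts (ii) and (i) of Proposition~\ref{pro:main} are then established as Propositions~\ref{pro:necessary} and \ref{pro:sufficient}. Throughout, put
\begin{align*}
n=m-5\ge9,\qquad d=m-2=n+3.
\end{align*}
The idea is as follows. A probability vector is described by coordinates $(a,z)\in\bbR^n\times\bbR^4$. The costs force any calibrated loss to spend $n$ dimensions on $a$, which leaves three for the four coordinates of $z$. The relevant linear functions of $z$ vary with $a$. On one hyperplane of values of $a$, all of $z_1,z_2,z_3$ are needed. On a complex $\Omega$ only $z_4$ is needed, and the loss must place it along some nonzero direction in the three remaining dimensions. A transition between the two regions prescribes this direction, up to homotopy, on a sphere $S\subset\Omega$. The loss then has to extend it to $\Omega$.

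\subsection{Construction of cost matrices}\label{sec:construction}

\textbf{The complex.}
Write a point of $\bbR^n$ as $p=(y,\tau,p')$, with $y\in\bbR^3$, $\tau\in\bbR$ and $p'\in\bbR^{n-4}$. We also use $y$ and $\tau$ for the coordinate functions. Let $\mathcal I=[-30,30]^n$, and let $S$ be the boundary of the tetrahedron with vertices $(y,2,0)$, where
\begin{align*}
y/30\in\{(1,1,1),\,(1,-1,-1),\,(-1,1,-1),\,(-1,-1,1)\}.
\end{align*}
On $S$ we have $\|y\|_\infty\ge10$ and $\|y\|_1\le90$. A mapping cylinder puts any extension problem in the following standard position.

\begin{lem}\label{lem:complex}
From $(Z,Z_0,f)$ one can compute a rational number $\rho\in(0,1/2)$ and a finite simplicial complex $\Omega\subset\mathcal I\cap\{\tau\ge2\}$, with rational vertices and with $S$ as a subcomplex, such that the following hold for $U=\{p:\mathrm{dist}(p,\Omega)<\rho\}$.
\begin{itemize}
\item[(i)] The map $f$ extends if and only if $y:S\to\bbR^3\setminus\{0\}$ extends to a continuous map $\Omega\to\bbR^3\setminus\{0\}$.
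\item[(ii)] If $f$ extends, then there is a smooth map $v:\bbR^n\to\bbR^3$ without zeros in $U$ such that, at each $p\in U$ with $\tau\le4$, some $j\in[3]$ satisfies $|y_j|\ge1$ and $y_jv_j(p)>0$.
\end{itemize}
\end{lem}

\textbf{The lattice.}
Most predictions will be points of a lattice in the action space. Write an action as $u=(x,w)\in\bbR^n\times\bbR^3$.

\begin{lem}\label{lem:lattice}
There exist a lattice $\Lambda\subset\bbR^d$ of full rank, with a rational basis and containing $(0,e_j)$ for $j\in[3]$, a rational positive definite quadratic form $Q(x,w)=Q_1(x)+Q_2(w)$, a constant $c_0>0$, and a smooth function $\lambda$ of compact support, such that the following hold. For any real- or vector-valued function $h$ on $\Lambda$, let $h^\sharp(u)=\sum_{r\in\Lambda}\lambda(u-r)h(r)$.
\begin{itemize}
\item[(i)] If $h$ is affine, then $h^\sharp=h$.
\item[(ii)] The derivative $\partial h^\sharp(u)/\partial w_j$ is a convex combination of differences $h(r+(0,e_j))-h(r)$, over points $r\in\Lambda$ whose distance from $u$ is bounded by a constant depending only on $d$.
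\item[(iii)] Let $\mathcal N(u)=\{r\in\Lambda:Q(r-u)\le\min_{r'\in\Lambda}Q(r'-u)+c_0\}$. Then
\begin{align}
Dh^\sharp(u)(r-r')=h(r)-h(r'),\quad r,r'\in\mathcal N(u). \label{eq:secant}
\end{align}
\end{itemize}
\end{lem}

The function $h^\sharp$ is a mollified linear interpolant on the triangulation of \cite{freudenthal1942}, and $Q$ gives $\Lambda$ the geometry of the classical lattice $A_d^*$ \citep{conway1999}. Identity (\ref{eq:secant}) holds because, in this geometry, the closed Voronoi cell of a lattice point lies in its open star. Proofs of Lemmas~\ref{lem:complex} and \ref{lem:lattice} are in the Supplement.

\vspace{.1in}\textbf{The costs.}
Fix a twice continuously differentiable, piecewise polynomial function $\beta:\bbR\to[0,1]$, with rational coefficients and knots, equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Define the $3\times4$ matrix
\begin{align}
M(p)=\left(\beta(\tau)I_3,\ \ \beta(\tau-2)\frac{y}{1+\|y\|^2}\right),\quad p\in\bbR^n, \label{eq:M}
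\end{align}
where $I_3$ is the identity matrix. The map $M$ and its first two derivatives are bounded. Its first three columns vanish for $\tau\ge1$, and its last column vanishes for $\tau\ge3$.

Fix a simplex $T_0\subset\bbR^{n+4}$ with rational vertices which contains $[-31,31]^n\times[-1,1]^4$. Let $W$ be a large integer, and put
\begin{align*}
K=\lceil W^3/\rho\rceil,\qquad T=\{(Kp,W^2q):(p,q)\in T_0\}.
\end{align*}
The simplex $T$ has $n+5=m$ vertices $(a^j,z^j)$, one for each class. We identify $\eta\in\Delta_m$ with the point $(a,z)=\sum_j\eta_j(a^j,z^j)$ of $T$. There are two kinds of predictions, each with an associated function on $T$.
\begin{itemize}
\item {\it Lattice predictions} are the points $r=(x,w)\in\Lambda$ with $\|x\|_\infty\le K+\max_j\|a^j\|_\infty$ and $\|w\|_\infty\le K$. For these, let
\begin{align}
\ell_r(a,z)=Q(x-a,w)-w^\T M(x/K)z. \label{eq:lattice-pred}
\end{align}
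\item {\it Signed predictions} are the pairs $(x,\pm)$, where $x\in\bbZ^n$ satisfies $\|x-Kp\|_\infty\le1$ for some $p\in\Omega$. For these, let
\begin{align}
\ell_{(x,\pm)}(a,z)=Q_1(x-a)+W^2\mp Wz_4. \label{eq:signed-pred}
\end{align}
\end{itemize}
Define $c_{jt}$ as $\ell_t(a^j,z^j)$ plus a common rational constant which makes all entries nonnegative. Because $\ell_t(a,z)-Q_1(a)$ is affine in $(a,z)$,
\begin{align}
B_C(\eta,t)=\ell_t(a,z)-\min_{t'\in\mathcal T}\ell_{t'}(a,z). \label{eq:regret-ell}
\end{align}

In this section and its proofs, constants in $O(\cdot)$ depend only on $m$. They do not depend on $W$, $K$, $\rho$ or $\Omega$. In particular,
\begin{align}
\|z\|=O(W^2)\ \mbox{ on }T,\qquad W^2/K\le\rho/W. \label{eq:scales}
\end{align}
The integer $W$ is fixed so large that finitely many inequalities involving these constants hold. Thus $W$ depends only on $m$, and $C$ is computable from $(Z,Z_0,f)$.

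\subsection{From calibrated losses to extensions}\label{sec:necessary}

The next lemma holds for every cost matrix and every $d$. It is proved in the Supplement by approximating a calibrated loss with a smooth one and taking gradients at the risk minimizer.

\begin{lem}\label{lem:flats}
Suppose that $\CC(C)\le d$, and let $\gamma>0$. Then there are continuous maps $g_1,\ldots,g_m:\Delta_m\to\bbR^d$ such that, for each $\eta\in\Delta_m$, we have $\sum_j\eta_jg_j(\eta)=0$ and some prediction $t$ satisfies
\begin{align*}
B_C(\eta',t)\le\gamma\quad\mbox{for all }\eta'\in\Delta_m\mbox{ with }\textstyle\sum_j\eta'_jg_j(\eta)=0.
\end{align*}
\end{lem}

For the matrix of Section~\ref{sec:construction}, the region in which a prediction is nearly optimal is thin in certain directions. The equations of the flats must nearly span these directions, as stated next and verified in the Supplement.

\begin{lem}\label{lem:thin}
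If the matrix of Section~\ref{sec:construction} satisfies $\CC(C)\le d$, then there is a continuous map $G:\mathcal I\to\bbR^{d\times(n+4)}$ such that each of the following vectors in $\bbR^n\times\bbR^4$ is at distance $O(1/W)$ from the range of $G(p)^\T$:
\begin{itemize}
\item[(i)] $(e_i,0)$ for $i\in[n]$ and $(0,M(p)^\T e_j)$ for $j\in[3]$, whenever $p\in\mathcal I$;
\item[(ii)] $(0,e_4)$, whenever $p\in\Omega$.
\end{itemize}
\end{lem}

\begin{pro}\label{pro:necessary}
If the matrix of Section~\ref{sec:construction} satisfies $\CC(C)\le d$, then $f$ extends.
\end{pro}

\begin{prf}
Let $\epsilon=\min\{1/400,1/(2\sqrt n)\}$. For $W$ large, the distances in Lemma~\ref{lem:thin} are less than $\epsilon$. If $b(p)$ is one of the listed vectors, then $\{\xi\in\bbR^d:\|G(p)^\T\xi-b(p)\|<\epsilon\}$ is nonempty and convex, and each of its points remains in it when $p$ is slightly perturbed. Partitions of unity therefore give continuous maps $\xi_i,\xi'_j:\mathcal I\to\bbR^d$ and $\xi'':\Omega\to\bbR^d$ with
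\begin{align*}
\|G^\T\xi_i-(e_i,0)\|<\epsilon,\quad
\|G^\T\xi'_j-(0,M^\T e_j)\|<\epsilon,\quad
\|G^\T\xi''-(0,e_4)\|<\epsilon.
\end{align*}

Let $E(p)$ be the span of $\xi_1(p),\ldots,\xi_n(p)$. For $\xi=\sum_ic_i\xi_i(p)$, we have $\|G(p)^\T\xi-(c,0)\|\le\|c\|/2$. Hence $E(p)$ has dimension $n$. Moreover, for $\xi\in E(p)$, the $\bbR^n$ block of $G(p)^\T\xi$ has norm at least that of the $\bbR^4$ block. It follows that for $b\in\bbR^4$,
\begin{align}
\|G(p)^\T\xi-(0,b)\|<\|b\|/2\quad\Longrightarrow\quad\xi\notin E(p). \label{eq:not-in-E}
\end{align}
The orthogonal complements of the spaces $E(p)$ form a vector bundle of rank $d-n=3$ over the cube $\mathcal I$. This bundle is trivial, so there is a continuous family of linear maps $P(p):\bbR^d\to\bbR^3$ with kernel $E(p)$. Define $3\times3$ matrices $F(p)$ by
\begin{align*}
F(p)h=P(p)\sum_{j=1}^3h_j\xi'_j(p),\quad h\in\bbR^3.
\end{align*}
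The vector $G^\T\sum_jh_j\xi'_j$ differs from $(0,M^\T h)$ by at most $\epsilon\|h\|_1$. We now apply (\ref{eq:not-in-E}) four times.
\begin{itemize}
\item[(a)] The map $P\xi''$ has no zero on $\Omega$, by taking $b=e_4$.
\item[(b)] If $\tau=0$, then $\|M(p)^\T h\|\ge\|h\|$ for all $h$. Hence $F(p)$ is invertible.
\item[(c)] Let $p=(y,\tau,0)$ with $(y,2,0)\in S$ and $\tau\in[0,2]$. The last coordinate of $M(p)^\T y$ is $\|y\|^2/(1+\|y\|^2)\ge1/2$, whereas $\epsilon\|y\|_1<1/4$. Hence $F(p)y\ne0$.
\item[(d)] For $p\in S$, the first three coordinates of $M(p)^\T y$ vanish. Thus $G(p)^\T$ maps any convex combination of $\xi''(p)$ and $\sum_jy_j\xi'_j(p)$ to a point at distance less than $1/4$ from $(0,se_4)$, for some $s\ge1/2$. Hence the segment from $P(p)\xi''(p)$ to $F(p)y$ avoids 0.
\end{itemize}
Consider maps from $S$ to $\bbR^3\setminus\{0\}$. By (d), the restriction of $P\xi''$ is homotopic to $F(y,2,0)y$. By (c), this is homotopic to $F(y,0,0)y$. By (b), the maps $F(sy,0,0)y$, $s\in[0,1]$, give a further homotopy to $F(0)y$. Therefore $F(0)^{-1}P\xi''$, which maps $\Omega$ to $\bbR^3\setminus\{0\}$ by (a), restricts on $S$ to a map homotopic to $y$. The homotopy extension property and Lemma~\ref{lem:complex}(i) complete the proof.
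\end{prf}

\subsection{From extensions to calibrated losses}\label{sec:sufficient}

Suppose that $f$ extends, and take $v$ from Lemma~\ref{lem:complex}(ii). Let $\chi\ge0$ be a smooth function on $\bbR^n$ which is positive exactly on $U$. Fix a smooth function $\omega$ on $\bbR^3$ with compact support, equal to 1 on $[-1,1]^3$. Define two maps from $\bbR^d$ to $\bbR^4$ by
\begin{align}
\phi(x,w)&=\omega(w/K)\,M(x/K)^\T w, \nonumber\\
\Phi(x,w)&=\phi^\sharp(x,w)+\delta\,\chi(x/K)\,\omega(w/K)\,\{v(x/K)^\T w\}\,e_4. \label{eq:Phi}
\end{align}
The second term in (\ref{eq:Phi}) is smooth with compact support. Choose $\delta>0$ so small that its first and second derivatives are bounded by $1/K$. Our loss is
\begin{align}
L(j,u)=Q(x-a^j,w)-(z^j)^\T\Phi(u)+c_1,\quad j\in[m],\ u=(x,w)\in\bbR^d, \label{eq:loss}
\end{align}
where $c_1$ is a constant which makes $L$ nonnegative.

\begin{pro}\label{pro:sufficient}
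If $f$ extends, then the loss (\ref{eq:loss}) is smooth, strongly convex and calibrated for the matrix of Section~\ref{sec:construction}.
\end{pro}

\noindent\textbf{Proof (outline).}
We verify the condition of Lemma~\ref{lem:link} at the minimizer $u=(x,w)$. If $x/K\notin U$, then identity (\ref{eq:secant}) shows that the optimal predictions are exactly the lattice points closest to $u$ in the form $Q$. If $x/K\in U$, then the predictions which can be optimal are compared through $(a,z_4)$ alone. The extension $v$ ensures that $\nabla_w\Phi_4(u)\ne0$, so that $(a,z_4)$ can be recovered from $u$. The Supplement gives the full argument.\hfill$\blacksquare$\par\medskip

The derivatives of $v$ may be very large. This is harmless because calibration only needs $\delta v$ to be nonzero on $U$, and $\delta$ does not appear in the cost matrix.

\begin{rem}\label{rem:redundant}
It is often assumed that every prediction is uniquely optimal at some $\eta$. This can be arranged by using linear programming to delete columns of $C$ one at a time without changing $H_C$. Proposition~\ref{pro:main} remains valid for the resulting matrix. Indeed, the regrets of the remaining predictions are unchanged, so that Lemmas~\ref{lem:flats}--\ref{lem:thin} apply as before. The condition of Lemma~\ref{lem:link} is preserved because each optimal set is intersected with the same set of remaining predictions.
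\end{rem}

\section{Hardness of approximation}\label{sec:approx}

Proposition~\ref{pro:main} concerns the exact dimension. We now show that a rough approximation is also out of reach in polynomial time, unless $\mathrm P=\mathrm{NP}$. The notation of Section~\ref{sec:undecidable} is not used here.

Take a simple graph on $[N]$ with adjacency relation $\sim$ and independence number $\alpha$, and an integer $s\ge1$. Let both the classes and the predictions be indexed by $[N]^s\cup\{0\}$, so that $m=N^s+1$. For all classes $j$ and all $t,t'\in[N]^s$, define
\begin{align}
c_{j0}=1,\qquad c_{0t}=1+\frac1m,\qquad
c_{t't}=\frac1m+1\{t'\ne t\}+\#\{i\in[s]:t'_i\sim t_i\}. \label{eq:graph-cost}
\end{align}
In terms of the marginal probabilities $\mu_{ib}=\sum_{t:\,t_i=b}\eta_t$, for $i\in[s]$ and $b\in[N]$,
\begin{align}
R_C(\eta,t)-R_C(\eta,0)=\frac1m+\sum_{i=1}^s\sum_{b\sim t_i}\mu_{ib}-\eta_t. \label{eq:graph-risk}
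\end{align}

\begin{pro}\label{pro:graph}
The cost matrix (\ref{eq:graph-cost}) satisfies $\alpha^s\le\CC(C)\le\alpha^s+sN$.
\end{pro}

The lower bound comes from (\ref{eq:RA}). For the upper bound, $sN$ coordinates estimate the marginal probabilities. These leave at most $\alpha^s$ candidate predictions besides 0, whose probabilities are recovered from the other coordinates. Details are in the Supplement.

\begin{cor}\label{cor:approx}
For every $\epsilon\in(0,1/2)$, it is NP-hard to distinguish rational $m\times m$ cost matrices with $\CC(C)\le m^\epsilon$ from those with $\CC(C)\ge m^{1-\epsilon}$.
\end{cor}

\begin{prf}
By the theorem of \cite{hastad1999}, as derandomized by \cite{zuckerman2007}, it is NP-hard to distinguish graphs with $\alpha\le N^{\epsilon/2}$ from graphs with $\alpha\ge N^{1-\epsilon/2}$. For $s=\lceil2/\epsilon\rceil$, the matrix (\ref{eq:graph-cost}) can be written down in polynomial time. For large $N$, Proposition~\ref{pro:graph} gives $\CC(C)\le(s+1)m^{\epsilon/2}\le m^\epsilon$ in the first case and $\CC(C)\ge(m-1)^{1-\epsilon/2}\ge m^{1-\epsilon}$ in the second.
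\end{prf}

\section{Conclusion}

The convex calibration dimension depends on how locally sufficient statistics can be fitted together over the probability simplex, and this dependence is rich enough to make it uncomputable. Effective exact characterizations can therefore exist only for restricted classes of cost matrices or losses. Our argument does not settle decidability for fewer than 14 classes, a threshold which comes from embedding a four-dimensional complex in $\bbR^9$. Nor does it settle the corresponding problem for polyhedral losses, since the loss (\ref{eq:loss}) relies on strong convexity. It also remains open whether an algorithm with unlimited running time can approximate the dimension within some constant factor.

\begin{thebibliography}{99}

\bibitem[Agarwal and Agarwal(2015)]{agarwal2015}
Agarwal, A. and Agarwal, S. (2015). On consistent surrogate risk minimization and property elicitation. {\it Conference on Learning Theory}.

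\bibitem[Bartlett et~al.(2006)]{bartlett2006}
Bartlett, P.~L., Jordan, M.~I., and McAuliffe, J.~D. (2006). Convexity, classification, and risk bounds. {\it Journal of the American Statistical Association}, 101, 138--156.

\bibitem[Ben-David et~al.(2019)]{bendavid2019}
Ben-David, S., Hrube\v{s}, P., Moran, S., Shpilka, A., and Yehudayoff, A. (2019). Learnability can be undecidable. {\it Nature Machine Intelligence}, 1, 44--48.

\bibitem[{\v{C}}adek et~al.(2014)]{cadek2014}
\v{C}adek, M., Kr\v{c}\'al, M., Matou\v{s}ek, J., Vok\v{r}\'{\i}nek, L., and Wagner, U. (2014). Extendability of continuous maps is undecidable. {\it Discrete \& Computational Geometry}, 51, 24--66.

\bibitem[Caro(2021)]{caro2021}
Caro, M.~C. (2021). From undecidability of non-triviality and finiteness to undecidability of learnability. arXiv:2106.01382.

\bibitem[Conway and Sloane(1999)]{conway1999}
Conway, J.~H. and Sloane, N.~J.~A. (1999). {\it Sphere Packings, Lattices and Groups}, 3rd edition. Springer.

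\bibitem[Finocchiaro et~al.(2020)]{finocchiaro2020}
Finocchiaro, J., Frongillo, R., and Waggoner, B. (2020). Embedding dimension of polyhedral losses. {\it Conference on Learning Theory}, 1558--1585.

\bibitem[Finocchiaro et~al.(2021)]{finocchiaro2021}
Finocchiaro, J., Frongillo, R., and Waggoner, B. (2021). Unifying lower bounds on prediction dimension of consistent convex surrogates. arXiv:2102.08218.

\bibitem[Finocchiaro et~al.(2024)]{finocchiaro2024}
Finocchiaro, J., Frongillo, R., and Waggoner, B. (2024). An embedding framework for the design and analysis of consistent polyhedral surrogates. {\it Journal of Machine Learning Research}, 25, 1--60.

\bibitem[Freudenthal(1942)]{freudenthal1942}
Freudenthal, H. (1942). Simplizialzerlegungen von beschr\"ankter Flachheit. {\it Annals of Mathematics}, 43, 580--582.

\bibitem[Gr{\"u}nwald and Dawid(2004)]{grunwald2004}
Gr\"unwald, P.~D. and Dawid, A.~P. (2004). Game theory, maximum entropy, minimum discrepancy and robust Bayesian decision theory. {\it Annals of Statistics}, 32, 1367--1433.

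\bibitem[H{\aa}stad(1999)]{hastad1999}
H{\aa}stad, J. (1999). Clique is hard to approximate within $n^{1-\epsilon}$. {\it Acta Mathematica}, 182, 105--142.

\bibitem[Hatcher(2002)]{hatcher2002}
Hatcher, A. (2002). {\it Algebraic Topology}. Cambridge University Press.

\bibitem[Khurana et~al.(2025)]{khurana2025}
Khurana, D., Thilagar, A., Kimpara, D., and Frongillo, R. (2025). Consistency conditions for differentiable surrogate losses. arXiv:2505.13760.

\bibitem[Manin and Weinberger(2018)]{manin2018}
Manin, F. and Weinberger, S. (2018). Algorithmic aspects of immersibility and embeddability. arXiv:1812.09413.

\bibitem[Ramaswamy and Agarwal(2012)]{ramaswamy2012}
Ramaswamy, H.~G. and Agarwal, S. (2012). Classification calibration dimension for general multiclass losses. {\it Advances in Neural Information Processing Systems}, 2078--2086.

\bibitem[Ramaswamy and Agarwal(2016)]{ramaswamy2016}
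Ramaswamy, H.~G. and Agarwal, S. (2016). Convex calibration dimension for multiclass loss matrices. {\it Journal of Machine Learning Research}, 17(14), 1--45.

\bibitem[Rockafellar(1970)]{rockafellar1970}
Rockafellar, R.~T. (1970). {\it Convex Analysis}. Princeton University Press.

\bibitem[Steenrod(1951)]{steenrod1951}
Steenrod, N. (1951). {\it The Topology of Fibre Bundles}. Princeton University Press.

\bibitem[Tarski(1951)]{tarski1951}
Tarski, A. (1951). {\it A Decision Method for Elementary Algebra and Geometry}. University of California Press.

\bibitem[Tewari and Bartlett(2007)]{tewari2007}
Tewari, A. and Bartlett, P.~L. (2007). On the consistency of multiclass classification methods. {\it Journal of Machine Learning Research}, 8, 1007--1025.

\bibitem[Ye et~al.(2026)]{ye2026}
Ye, Y., Amin, S., and Ozdaglar, A. (2026). Learning decision-sufficient representations for linear optimization. arXiv:2603.18551.

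\bibitem[M.~Zhang(2026a)]{zhang2026a}
Zhang, M. (2026a). Exact rank and convex calibration dimension lower bounds for the multi-label F1 loss. arXiv:2608.08399.

\bibitem[M.~Zhang(2026b)]{zhang2026b}
Zhang, M. (2026b). Exponential convex calibration dimension for the multi-label Jaccard measure. arXiv:2608.13549.

\bibitem[T.~Zhang(2004)]{zhang2004}
Zhang, T. (2004). Statistical analysis of some multi-category large margin classification methods. {\it Journal of Machine Learning Research}, 5, 1225--1251.

\bibitem[Zuckerman(2007)]{zuckerman2007}
Zuckerman, D. (2007). Linear degree extractors and the inapproximability of max clique and chromatic number. {\it Theory of Computing}, 3, 103--128.

\end{thebibliography}

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{\Roman{section}}

\begin{center}
{\Large Supplementary Material}
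\end{center}

\section{Technical details}

\subsection{Preparation}

\begin{prfof}{Lemma~\ref{lem:link}}
By strong convexity, $u(\cdot)$ is continuous, so its image is compact. For each action $u'$, choose $\eta'$ such that $u(\eta')$ is a closest point of the image to $u'$, and let $\sigma(u')$ be optimal at $\eta'$.

If (\ref{eq:calibration}) fails at $\eta$, then there are actions $u^k$ with $B_L(\eta,u^k)\to0$ and $\sigma(u^k)=t$, for a fixed $t$ which is not optimal at $\eta$. Strong convexity gives $u^k\to u(\eta)$. The vectors $\eta^k$ chosen for $u^k$ therefore satisfy $u(\eta^k)\to u(\eta)$. Any limit point $\eta^*$ of $(\eta^k)$ has $u(\eta^*)=u(\eta)$, and $t$ is optimal at $\eta^*$. This contradicts the hypothesis.
\end{prfof}

\subsection{Proofs of results in Section~\ref{sec:construction}}

\begin{prfof}{Lemma~\ref{lem:complex}}
We begin with two reductions. First, the open 4-simplices of $Z_0$ can be removed from both $Z_0$ and $Z$ without changing whether $f$ extends. Hence assume that $\dim Z_0\le3$. Second, by simplicial approximation, some fixed iterated barycentric subdivision of the target sphere has a simplicial homotopy equivalence to $S$. After subdividing $Z$, $Z_0$ and $f$ the same number of times and composing with this equivalence, we may assume that $f$ is a simplicial map into $S$.

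(i) Order the vertices of $Z_0$. Form the simplicial mapping cylinder of $f$ from disjoint copies of $Z_0$ and $S$ by adding the simplices
\begin{align*}
\{b_0,\ldots,b_i\}\cup\{f(b_i),\ldots,f(b_l)\},\quad 0\le i\le l,
\end{align*}
and their faces, for each simplex $b_0<\cdots<b_l$ of $Z_0$. Let $\Omega$ be the union of the cylinder and $Z$ along $Z_0$. Then $\dim\Omega\le4$. Moreover, $S$ is a full subcomplex, meaning that it contains every simplex of $\Omega$ whose vertices all lie in $S$.

The cylinder has a simplicial retraction onto $S$ which equals $f$ on $Z_0$. Gluing it to an extension of $f$ gives a retraction $\Omega\to S$. Conversely, the inclusion of $Z_0$ in the cylinder is homotopic to $f$. Any retraction $\Omega\to S$ thus restricts on $Z_0$ to a map homotopic to $f$, and so $f$ extends. By radial projection, a retraction exists if and only if $y|_S$ extends to a map $\Omega\to\bbR^3\setminus\{0\}$. This proves (i).

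To realize $\Omega$ in $\bbR^n$, keep $S$ in its given position. Place the other vertices, one at a time, at rational points within distance 1 of the point $(y,\tau,p')=(0,9,0)$, such that every set of at most ten vertices is affinely independent. This is possible since $n\ge9$. Because $\dim\Omega\le4$, the result is a linear embedding in $\mathcal I\cap\{\tau\ge2\}$.

(ii) We first compute $\rho$. Cut the cube $[-31,31]^n$ by rational hyperplanes which define the simplices of $\Omega$. Repeated barycentric subdivision then gives a triangulation whose simplices have diameter less than 1, and in which a subdivision of $\Omega$ is a full subcomplex. Let $V$ be the union of the open stars of the vertices of this subcomplex. Deleting the barycentric coordinates of the other vertices and renormalizing defines a retraction $\pi:V\to\Omega$, which moves each point by less than 1. The complement of $V$ in the cube is a rational subcomplex disjoint from $\Omega$. We can therefore compute a rational $\rho\in(0,1/2)$ smaller than the distance between them. The closure $\overline U$ is then contained in $V$.

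For $p\in\Omega$, let $\theta(p)$ be the total barycentric weight of the vertices outside $S$, in the original triangulation of $\Omega$. The polyhedron $\Omega_1=\{p\in\Omega:\theta(p)\le1/2\}$ deformation retracts onto $S$, because $S$ is full. On $\Omega_1$ we have $\|y\|_\infty\ge10(1-\theta)-\theta>4$. Since $\tau\ge2+6\theta$, every point of $\Omega$ with $\tau\le5$ lies in $\Omega_1$.

Suppose that $f$ extends, and let $v_0:\Omega\to\bbR^3\setminus\{0\}$ extend $y|_S$. As maps $\Omega_1\to\bbR^3\setminus\{0\}$, $v_0$ and $y$ agree on $S$ and hence are homotopic. The homotopy extension property gives a continuous $v_1:\Omega\to\bbR^3\setminus\{0\}$ equal to $y$ on $\Omega_1$. Let $v$ be a polynomial map which approximates $v_1\circ\pi$ on $\overline U$ with error less than $\min(1,\min_\Omega\|v_1\|)$. Then $v$ has no zero in $U$. If $p\in U$ has $\tau\le4$, then $\pi(p)\in\Omega_1$, so that $|y_j(\pi(p))|>4$ for some $j$. The $j$th coordinates of both $y(p)$ and $v(p)$ differ from $y_j(\pi(p))$ by less than 1, which proves (ii).
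\end{prfof}

\begin{prfof}{Lemma~\ref{lem:lattice}}
We first work with the lattice $\bbZ^d$ in coordinates $s=(s_1,\ldots,s_d)$. Put $s_0=0$, let $\bar s$ be the average of $s_0,\ldots,s_d$, and define
\begin{align*}
Q(s)=\sum_{i=0}^d(s_i-\bar s)^2,\qquad
\osc(s)=\max_{0\le i\le d}s_i-\min_{0\le i\le d}s_i,\qquad
c_0=\frac1{3(d+1)}.
\end{align*}
A $d$-simplex of the Freudenthal triangulation is obtained by starting at a point of $\bbZ^d$ and adding $e_1,\ldots,e_d$ in some order. The barycentric coordinate of a vertex $r$ at the point $s$ is $\max\{0,1-\osc(s-r)\}$. Let $\lambda$ be the convolution of $\max(0,1-\osc)$ with a smooth, even probability density supported in $\{\osc\le c_0\}$. Then $h^\sharp$ is the convolution of this density with the piecewise linear interpolant $h^\flat$ of $h$.

Property (i) follows because the density has mean zero. Each $d$-simplex has an edge $\{r,r+e_i\}$ for every $i$, and on that simplex $\partial h^\flat/\partial s_i=h(r+e_i)-h(r)$. Averaging gives (ii) for every coordinate direction $e_i$.

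To prove (iii), let $r\in\mathcal N(u)$ and $s=u-r$. For any $i\in\{0,\ldots,d\}$, add $\pm1$ to $s_i$ and then subtract the new $s_0$ from all coordinates. This is a translation by a lattice vector, and it changes $Q(s)$ by $\pm2(s_i-\bar s)+d/(d+1)$. The change is at least $-c_0$, by the definition of $\mathcal N(u)$. Hence $2|s_i-\bar s|\le d/(d+1)+c_0$ for every $i$, and
\begin{align*}
\osc(u'-r)\le\frac d{d+1}+2c_0<1\quad\mbox{whenever }\osc(u'-u)\le c_0.
\end{align*}
Thus every simplex containing such a point $u'$ has all points of $\mathcal N(u)$ among its vertices. For $r,r'\in\mathcal N(u)$, it follows that $Dh^\flat(u')(r-r')=h(r)-h(r')$ for almost every such $u'$. Averaging gives (\ref{eq:secant}).

Finally, make the rational change of coordinates
\begin{align*}
x_i=s_i,\ \ i\in[n],\qquad w_j=s_{n+j}-\frac{s_1+\cdots+s_n}{n+1},\ \ j\in[3].
\end{align*}
It sends $e_{n+j}$ to $(0,e_j)$, and $Q$ becomes the sum of $Q_1(x)=\|x\|^2-(\sum_ix_i)^2/(n+1)$ and $Q_2(w)=\|w\|^2-(\sum_jw_j)^2/(d+1)$. Take $\Lambda$ to be the image of $\bbZ^d$.
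\end{prfof}

\subsection{Proofs of results in Section~\ref{sec:necessary}}

\begin{prfof}{Lemma~\ref{lem:flats}}
Let $L$ be a calibrated convex loss on $\mathcal A$, with prediction mapping $\sigma$. If $\mathcal A$ is a single point, take $g_j=0$. Otherwise we work in the affine hull of $\mathcal A$, so that $\mathcal A$ has nonempty interior, and append zero coordinates to $g_j$ at the end. The entropy $H_L$ is upper semicontinuous as an infimum of linear functions. It is lower semicontinuous as a finite concave function on a simplex \citep[Theorem 10.2]{rockafellar1970}.

First, calibration holds uniformly in $\eta$, as in \cite{zhang2004} and \cite{tewari2007}: there is $\epsilon>0$ such that for all $\eta$ and $u$,
\begin{align}
B_L(\eta,u)\le4\epsilon\quad\Longrightarrow\quad B_C(\eta,\sigma(u))\le\gamma. \label{eq:uniform}
\end{align}
Otherwise there are sequences $\eta^k\to\eta$ and $u^k$, with $\sigma(u^k)=t$ fixed, such that $B_C(\eta^k,t)>\gamma$ and $B_L(\eta^k,u^k)\to0$. Let $\kappa_k=\max_{j:\eta_j>0}\eta_j/\eta^k_j$, which tends to 1. Since $L\ge0$,
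\begin{align*}
R_L(\eta,u^k)\le\kappa_kR_L(\eta^k,u^k)\to H_L(\eta).
\end{align*}
But $B_C(\eta,t)\ge\gamma$, which contradicts (\ref{eq:calibration}).

Second, we regularize $L$. By convexity along segments, the infimum defining $H_L$ is unchanged when restricted to the interior of $\mathcal A$. By continuity of $H_L$ and compactness of $\Delta_m$, there is a finite set $\mathcal A_0$ of interior points such that $\min_{u\in\mathcal A_0}B_L(\eta,u)<\epsilon$ for all $\eta$. Choose a polytope $\mathcal A_1$ which lies in the interior of $\mathcal A$ and contains $\mathcal A_0$ in its own interior. Mollification gives smooth convex functions $\tilde L(j,\cdot)$ near $\mathcal A_1$, with $|\tilde L-L|\le\epsilon$ on $\mathcal A_1$. Let $\psi$ be the logarithmic barrier of $\mathcal A_1$, shifted and scaled such that $\psi\ge0$ everywhere and $\psi\le\epsilon$ on $\mathcal A_0$. It is smooth and strictly convex, and tends to infinity at the boundary.

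Put $\hat L(j,u)=\tilde L(j,u)+\psi(u)$ on the interior of $\mathcal A_1$. The risk $R_{\hat L}(\eta,\cdot)$ has a unique minimizer $\hat u(\eta)$. All these minimizers lie in one compact sublevel set of $\psi$, and hence $\hat u$ is continuous. Moreover,
\begin{align*}
R_L(\eta,\hat u(\eta))\le R_{\hat L}(\eta,\hat u(\eta))+\epsilon
\le\min_{u\in\mathcal A_0}R_{\hat L}(\eta,u)+\epsilon\le H_L(\eta)+4\epsilon.
\end{align*}

Finally, let $g_j(\eta)$ be the gradient of $\hat L(j,\cdot)$ at $\hat u(\eta)$, and let $t=\sigma(\hat u(\eta))$. Then $g_j$ is continuous and $\sum_j\eta_jg_j(\eta)=0$. If $\sum_j\eta'_jg_j(\eta)=0$, then $\hat u(\eta')=\hat u(\eta)$ by convexity. The preceding display at $\eta'$ and (\ref{eq:uniform}) give $B_C(\eta',t)\le\gamma$.
\end{prfof}

\begin{prfof}{Lemma~\ref{lem:thin}}
Apply Lemma~\ref{lem:flats} with $\gamma=1$. For $p\in\mathcal I$, let $a=Kp$ and let $\eta$ correspond to $(a,0)\in T$. The map $\eta'\mapsto\sum_j\eta'_jg_j(\eta)$ is affine in the coordinates $(a',z')$ of $\eta'$, and vanishes at $(a,0)$. Let $G(p)$ be its linear part, which is continuous in $p$. By (\ref{eq:regret-ell}), there is a prediction $t$ such that
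\begin{align}
\ell_t\le\ell_{t'}+1\quad\mbox{on }T\cap\{(a,0)+\ker G(p)\},\ \mbox{ for every }t'\in\mathcal T. \label{eq:near-optimal}
\end{align}

At $(a,0)$, a lattice prediction closest to $(a,0)$ has value $O(1)$, whereas every signed prediction has value at least $W^2$. Hence, for $W$ large, $t$ is a lattice prediction with $\|t-(a,0)\|=O(1)$.

Let $\theta=(\theta_a,\theta_z)$ be a unit vector in $\ker G(p)$, and put $(a',z')=(a,0)+W^2\theta$. This point lies in $T$ because $W^2\le K$. By (\ref{eq:lattice-pred}),
\begin{align}
\ell_t(a',z')=W^4Q_1(\theta_a)+O(W^2). \label{eq:ell-t}
\end{align}
We compare (\ref{eq:ell-t}) with three choices of $t'$ in (\ref{eq:near-optimal}).

A lattice prediction closest to $(a',0)$ has $\ell_{t'}(a',z')=O(W^2)$. Hence $\|\theta_a\|=O(1/W)$. In particular, $\|a'-a\|=O(W)$ and $\ell_t(a',z')=O(W^2)$.

Next, let $t'=(x,w)$ be a lattice prediction closest to $(a,\pm We_j)$. Then $Q(x-a',w)=O(W^2)$ and $M(x/K)^\T w=\pm WM(p)^\T e_j+O(1)$, so that
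\begin{align*}
\ell_{t'}(a',z')=\mp W^3e_j^\T M(p)\theta_z+O(W^2).
\end{align*}
Using both signs gives $|e_j^\T M(p)\theta_z|=O(1/W)$.

If $p\in\Omega$, take $t'=(x,\pm)$ with $\|x-a\|_\infty\le1$. By (\ref{eq:signed-pred}), $\ell_{t'}(a',z')=\mp W^3e_4^\T\theta_z+O(W^2)$, and so $|e_4^\T\theta_z|=O(1/W)$.

Each vector listed in the lemma thus has inner product $O(1/W)$ with every unit vector in $\ker G(p)$. The result follows because the range of $G(p)^\T$ is the orthogonal complement of this kernel.
\end{prfof}

\subsection{Proofs of Proposition~\ref{pro:sufficient} and Corollary~\ref{cor:lower}}

\begin{prfof}{Proposition~\ref{pro:sufficient}}
We establish convexity, locate the minimizer and the optimal predictions, and then verify the condition of Lemma~\ref{lem:link} in two cases.

\smallskip{\it Convexity.}
We have $\phi(u)=K\phi_0(u/K)$, where $\phi_0(x,w)=\omega(w)M(x)^\T w$ is a fixed map with bounded first and second derivatives. Hence $D\phi=O(1)$ and $D^2\phi=O(1/K)$ on $\bbR^d$. Let $h$ be the first-order Taylor polynomial of $\phi$ at a point $u$. By Lemma~\ref{lem:lattice}(i), $\phi^\sharp-h=(\phi-h)^\sharp$. Only $O(1)$ lattice points contribute to the right-hand side near $u$, and $\phi-h=O(1/K)$ at each of them. Its first and second derivatives at $u$ are therefore $O(1/K)$. By the choice of $\delta$, uniformly on $\bbR^d$,
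\begin{align}
D\Phi-D\phi=O(1/K),\qquad D\Phi=O(1),\qquad D^2\Phi=O(1/K). \label{eq:derivatives}
\end{align}
By (\ref{eq:scales}), the Hessian of $L(j,\cdot)$ differs from that of $Q$ by $O(1/W)$. For $W$ large, $L(j,\cdot)$ is thus strongly convex, and in particular bounded below. It is smooth because $\lambda$, $\chi$, $\omega$ and $v$ are.

\smallskip{\it Localization.}
Let $\eta$ correspond to $(a,z)\in T$. Up to a term free of the action, the risk is $Q(x-a,w)-z^\T\Phi(x,w)$. Its minimizer $u=(x,w)$ satisfies
\begin{align}
\nabla Q(x-a,w)=D\Phi(u)^\T z. \label{eq:stationary}
\end{align}
Hence $\|u-(a,0)\|=O(W^2)$. Since $K\ge W^3$, all lattice points within distance $O(1)$ of $u$ are predictions, and the factor $\omega$ equals 1 throughout such a neighborhood.

A lattice prediction closest to $(a,0)$ shows that $\min_t\ell_t(a,z)\le O(W^2)$. On the other hand, for a constant $c>0$ depending only on $m$,
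\begin{align*}
\ell_r(a,z)&\ge c\|r-(a,0)\|^2-O(W^2)\|r-(a,0)\|,\\
\ell_{(x',\pm)}(a,z)&\ge c\|x'-a\|^2-O(W^3).
\end{align*}
Therefore the first component $x_t\in\bbR^n$ of any optimal prediction $t$ satisfies $\|x_t-a\|=O(W^2)$. Put $p=x/K$. By (\ref{eq:scales}), for $W$ large,
\begin{align}
\|x_t/K-p\|\le\rho/2\quad\mbox{for every prediction $t$ optimal at }\eta. \label{eq:local}
\end{align}
We show that the set of optimal predictions is determined by $u$.

\smallskip{\it Case 1: $p\notin U$.}
For a signed prediction $t$, the point $x_t/K$ is within distance $\sqrt n/K<\rho/2$ of $\Omega$. By (\ref{eq:local}), no signed prediction is optimal. The nonnegative function $\chi$ vanishes at $p$, and hence so does its gradient. Thus $D\Phi(u)=D\phi^\sharp(u)$.

For a lattice prediction $r$, we have $\ell_r(a,z)=Q(r-(a,0))-z^\T\phi(r)$. Expanding $Q$ about $u-(a,0)$ and using (\ref{eq:stationary}) gives
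\begin{align}
\ell_r(a,z)=b_0+Q(r-u)-z^\T\varepsilon(r),\qquad
\varepsilon(r)=\phi(r)-\phi(u)-D\phi^\sharp(u)(r-u), \label{eq:expansion}
\end{align}
where $b_0$ does not depend on $r$. Taylor's theorem, (\ref{eq:derivatives}) and (\ref{eq:scales}) yield
\begin{align*}
|z^\T\varepsilon(r)|\le O(1/W)\{1+Q(r-u)\}.
\end{align*}
Let $r^*$ minimize $Q(r-u)$ over $\Lambda$. Then $r^*$ is a prediction and $Q(r^*-u)=O(1)$. If $r$ is optimal, comparison with $r^*$ in (\ref{eq:expansion}) gives
\begin{align*}
\{1-O(1/W)\}\,Q(r-u)\le Q(r^*-u)+O(1/W).
\end{align*}
For $W$ large, every optimal prediction therefore belongs to $\mathcal N(u)$. By (\ref{eq:secant}), $\varepsilon(r)$ is constant over $r\in\mathcal N(u)$. It follows from (\ref{eq:expansion}) that the optimal predictions are exactly the minimizers of $Q(r-u)$ over $\Lambda$. This set depends only on $u$.

\smallskip{\it Case 2: $p\in U$.}
Here $\tau>3/2$, so the first three columns of $M$ vanish within distance $1/2$ of $p$. Consequently $\Phi=\Phi_4e_4$ near $u$, and (\ref{eq:stationary}) becomes
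\begin{align}
\nabla Q_2(w)=z_4\nabla_w\Phi_4(u),\qquad \nabla Q_1(x-a)=z_4\nabla_x\Phi_4(u). \label{eq:recover}
\end{align}
We claim that $\nabla_w\Phi_4(u)\ne0$. By Lemma~\ref{lem:lattice}(ii),
\begin{align*}
\frac{\partial\Phi_4}{\partial w_j}(u)=\overline M_j+\delta\chi(p)v_j(p),
\end{align*}
where $\overline M_j$ is a convex combination of values of the entry $M_{j4}$ at points within distance $O(1/K)$ of $p$. Note that $\delta\chi(p)>0$. If $\tau>4$, then $\overline M_j=0$ for all $j$, and the claim follows from $v(p)\ne0$. If $\tau\le4$, take $j$ from Lemma~\ref{lem:complex}(ii). Because $|y_j|\ge1$, formula (\ref{eq:M}) shows that $y_j\overline M_j\ge0$. Since $y_jv_j(p)>0$, the claim follows again.

The first equation in (\ref{eq:recover}) now determines $z_4$ from $u$, and the second then determines $a$. For every prediction $t$ with $\|x_t/K-p\|\le\rho/2$, the value $\ell_t(a,z)$ depends only on $(a,z_4)$, by (\ref{eq:lattice-pred}) and (\ref{eq:signed-pred}). These predictions include all optimal ones by (\ref{eq:local}). Hence the optimal set is determined by $u$.

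\smallskip
Which case occurs is also determined by $u$. Lemma~\ref{lem:link} shows that $L$ is calibrated.
\end{prfof}

\begin{prfof}{Corollary~\ref{cor:lower}}
By Lemma~\ref{lem:complex}(i) and uniform continuity, $f$ extends if and only if there are rational vectors at the vertices of some iterated barycentric subdivision of $\Omega$, equal to $y$ on $S$, whose piecewise linear interpolant has no zero. Each candidate can be checked by linear programming. Hence the problems in which $f$ extends are recursively enumerable.

If the matrices with $\CC(C)=m-1$ were recursively enumerable, then by Proposition~\ref{pro:main} so would be the problems in which $f$ does not extend. Running both enumerations would contradict Lemma~\ref{lem:cadek}. For the last assertion, an algorithm with only finitely many exceptions would yield such an enumeration once the exceptions were added to it.
\end{prfof}

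\subsection{Proofs of results in Section~\ref{sec:approx}}

\begin{prfof}{Proposition~\ref{pro:graph}}
For the lower bound, let $I$ be an independent set of size $\alpha$. Put $\eta_t=1/m$ for $t\in I^s$, and assign the remaining mass $1-\alpha^s/m>0$ to class 0. By (\ref{eq:graph-risk}), the optimal predictions are 0 and the elements of $I^s$. Every vector $\eta'$ in the face which defines $\nu(\eta,0)$ is supported on $I^s\cup\{0\}$ and preserves these ties. By (\ref{eq:graph-risk}) again, $\eta'_t=1/m$ for $t\in I^s$, so that $\eta'=\eta$. Thus $\nu(\eta,0)=0$, and (\ref{eq:RA}) gives $\CC(C)\ge\alpha^s$.

For the upper bound, let $q=\alpha^s$ and write an action as $(x,w)\in\bbR^{sN}\times\bbR^q$. Define $J_{ib}(x)=x_{ib}-\sum_{b'\sim b}x_{ib'}$. For each $t\in[N]^s$, choose the following:
\begin{itemize}
\item the vector $a^t\in\bbR^{sN}$ with $a^t_{ib}=1\{t_i=b\}$, so that $\mu=\sum_t\eta_ta^t$;
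\item a vector $g_t\in\bbR^q$ such that any $q$ of these vectors are linearly independent, for example from a Vandermonde matrix;
\item a smooth function $\chi_t\ge0$ which is positive exactly on the bounded open set of $x\in(-1,2)^{sN}$ with $J_{i,t_i}(x)>1/(2m)$ for all $i\in[s]$.
\end{itemize}
Let $\omega$ be a smooth function on $\bbR^q$ with compact support, equal to 1 on $[-1,1]^q$. Up to an additive constant, define
\begin{align*}
L(0,(x,w))&=\|x\|^2+\|w\|^2,\\
L(t,(x,w))&=\|x-a^t\|^2+\|w\|^2-2\delta\,\omega(w)\chi_t(x)\,g_t^\T w,\quad t\in[N]^s.
\end{align*}
The last term is smooth with compact support. For sufficiently small $\delta>0$, the loss is therefore strongly convex, and for every $\eta$ its risk minimizer satisfies $\|(x,w)-(\mu,0)\|_\infty\le1/(4mN)$. In particular, $|J_{ib}(x)-J_{ib}(\mu)|\le1/(4m)$ for all $i$ and $b$.

Let $\mathcal V(x)=\{t\in[N]^s:\chi_t(x)>0\}$. If $t\ne0$ is optimal, then (\ref{eq:graph-risk}) and $\mu_{i,t_i}\ge\eta_t$ give $J_{i,t_i}(\mu)\ge1/m$ for every $i$. Hence $t\in\mathcal V(x)$. Moreover, every $t\in\mathcal V(x)$ satisfies $J_{i,t_i}(\mu)>0$ for all $i$. The set $\{b:J_{ib}(\mu)>0\}$ is independent, because two adjacent members would satisfy both $\mu_{ib}>\mu_{ib'}$ and $\mu_{ib'}>\mu_{ib}$. Thus $\mathcal V(x)$ has at most $q$ elements.

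Since $\nabla\chi_t$ vanishes wherever $\chi_t$ does, the stationarity equations are
\begin{align*}
w=\delta\sum_{t\in\mathcal V(x)}\eta_t\chi_t(x)g_t,\qquad
x-\mu=\delta\sum_{t\in\mathcal V(x)}\eta_t(g_t^\T w)\nabla\chi_t(x).
\end{align*}
By linear independence, the first equation determines $\eta_t$ from $(x,w)$ for every $t\in\mathcal V(x)$. The second then determines $\mu$. Hence $(x,w)$ determines (\ref{eq:graph-risk}) for all $t\in\mathcal V(x)$, and with it the set of optimal predictions. By Lemma~\ref{lem:link}, $\CC(C)\le sN+\alpha^s$.
\end{prfof}

\end{document}
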